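\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title[Warped rigidity of free boundary disks]{A sharp isoperimetric inequality and warped rigidity for area-minimizing free boundary disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrozio proved an inequality between the area and the boundary length of a stable free boundary minimal disk in a mean convex three-manifold, and a splitting theorem in the case of equality. We strengthen the inequality by a term quadratic in the isoperimetric deficit of the disk. The new inequality is attained by a one-parameter family of warped products, and we prove local and global splitting theorems for these models. As a consequence, if the scalar curvature is nonnegative and the boundary has mean curvature at least $1$, then such a disk has area at most $32\pi/27$, and this constant is optimal. We also show that the length-minimizing hypothesis in Ambrozio's theorem cannot be omitted.
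\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Since the work of Schoen and Yau \cite{SY}, it has been known that a lower bound for the scalar curvature of a three-manifold constrains its stable minimal surfaces. When an area-minimizing closed surface saturates the constraint, the manifold is a product near it. This was proved for tori by Cai and Galloway \cite{CG}, for spheres by Bray, Brendle and Neves \cite{BBN}, and in higher genus by Nunes \cite{N}. Micallef and Moraru \cite{MM} treated the three cases together. The subject of this paper is the free boundary version of these results.

Let $(M,g)$ be a connected Riemannian three-manifold with scalar curvature $R^M$ and with boundary of mean curvature $H^{\partial M}$ (equal to $2$ for the unit ball in $\R^3$). Surfaces $\Sigma$ are smooth, compact, connected and proper, meaning that $\Sigma\cap\partial M=\partial\Sigma$. We write $|\Sigma|$ for area and $|\partial\Sigma|$ for length. A surface is \emph{locally area-minimizing} if no nearby properly immersed surface has smaller area. It is then minimal, orthogonal to $\partial M$ (\emph{free boundary}), and stable. Let $\cF_M$ be the set of immersed disks whose boundary is a homotopically non-trivial curve in $\partial M$, and put
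\[
\cA=\inf_{\Sigma\in\cF_M}|\Sigma|,\qquad \cL=\inf_{\Sigma\in\cF_M}|\partial\Sigma|.
\]

\begin{theorem}[Ambrozio \cite{A}]\label{amb}
Suppose that $\kappa=\frac12\inf R^M$ is finite and $h=\inf H^{\partial M}\ge0$. Every two-sided stable free boundary minimal surface satisfies
\begin{equation}\label{old}
\kappa|\Sigma|+h|\partial\Sigma|\le2\pi\chi(\Sigma).
\end{equation}
Suppose that equality holds, that $\Sigma$ is embedded and locally area-minimizing, and that either $h=0$ or the components of $\partial\Sigma$ are locally length-minimizing in $\partial M$. Then $M$ is a Riemannian product near $\Sigma$. If $M$ is compact and $\cF_M\ne\emptyset$, then $\kappa\cA+h\cL\le2\pi$, and in case of equality the universal covering of $M$ is the product of $\R$ and a disk of constant curvature.
\end{theorem}

Theorem \ref{amb} has been extended to higher dimensions \cite{BaC,BCo,GZ,Le}, to homological systoles \cite{Lo}, and to initial data sets \cite{AM}. Inequality \eqref{old} gives no upper bound for the area when $\kappa\le0$. Carlotto and Franz \cite{CF} obtained diameter estimates, and area bounds depending on $M$, under positivity assumptions that include $\kappa=0<h$. When $\kappa>0$, He and Li \cite{HL} bounded the boundary length of stable capillary surfaces from below in terms of their area. The result closest to ours is due to Brendle and Hung \cite{BH}. In dimension three it says that a solid torus with $R^M\ge-6$ satisfies $2\cL^3(\inf H^{\partial M}-2)<(4\pi/3)^3$, which is asymptotically sharp on the Horowitz--Myers metric.

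We show that, for disks, \eqref{old} is the linear part of a stronger inequality. From now on
\begin{equation}\label{hyp}
R^M\ge2\kappa,\qquad H^{\partial M}\ge h\ge0,\qquad 3h^2+4\kappa\ge0,
\end{equation}
where $\kappa$ and $h$ are constants. The last condition is automatic if $\kappa\ge0$. For $R^M\ge-6$ it reads $h\ge2$. Given $A,L>0$, set
\[
\delta=4\pi A-\kappa A^2-L^2,\qquad e=2\pi-\tfrac13\kappa A .
\]
The number $\delta$ vanishes for geodesic disks in the plane of curvature $\kappa$, and $\delta>0$ implies $e>0$. Define
\[
J(A,L)=\kappa A+hL+\frac{\delta_+^2}{4A^2e},\qquad
\beta(A,L)=\frac{\partial J}{\partial L}=h-\frac{\delta_+L}{A^2e},
\]
where the fractions are understood to be zero if $\delta\le0$. We write $J(\Sigma)$ and $\beta(\Sigma)$ for the values at $(|\Sigma|,|\partial\Sigma|)$.

The equality cases are as follows. For $\mu>\kappa$, let $\rho$ solve
\begin{equation}\label{ode}
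2\rho\rho''+(\rho')^2+\kappa\rho^2=\mu,\qquad\rho(0)=1,\quad\rho'(0)=0,
\end{equation}
and let $\bar r\in(0,\infty]$ be the first positive zero of $\rho'$. For $0<b<\bar r$, let $D$ be the disk $\{r\le b\}$ with the metric
\[
g_D=dr^2+\Big(\frac{2\rho'(r)}{\mu-\kappa}\Big)^2d\theta^2,\qquad\theta\in\R/2\pi\mathbb Z .
\]
We call $(D,\rho,\mu)$ a \emph{warped $(\kappa,\eta)$-model}, where $\eta=(\rho'/\rho+\rho''/\rho')(b)$. A \emph{product $(\kappa,\eta)$-model} is a disk $D$ with Gaussian curvature $\kappa$ and boundary geodesic curvature $\eta$, together with $\rho\equiv1$ and $\mu=\kappa$. In both cases the \emph{model cylinder}
\[
(D\times\R,\ g_D+\rho^2dt^2)
\]
has scalar curvature $2\kappa$ and boundary mean curvature $\eta$, and its slices are area-minimizing. If $3h^2+4\kappa>0$, there is exactly one warped $(\kappa,h)$-model for each $\mu>\kappa$ (see the Appendix). The metrics themselves are not new. For $\mu>0$ they come from totally geodesic hypersurfaces of the Riemannian Schwarzschild and Kottler four-manifolds, and $\kappa<\mu=0$ gives the Horowitz--Myers metric.

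\begin{theorem}\label{ineq}
Assume \eqref{hyp}. Every immersed stable free boundary minimal disk $\Sigma$ in $M$, of area $A$ and boundary length $L$, satisfies
\begin{equation}\label{new}
J(\Sigma)=\kappa A+hL+\frac{(4\pi A-\kappa A^2-L^2)_+^2}{4A^2\,(2\pi-\kappa A/3)}\le2\pi .
\end{equation}
If equality holds, then $\Sigma$ is totally geodesic and isometric to the disk of a $(\kappa,h)$-model, $R^M=2\kappa$ on $\Sigma$, and $H^{\partial M}=h$ on $\partial\Sigma$. Equality holds for the slices of every $(\kappa,h)$-model cylinder.
\end{theorem}

The corresponding local splitting theorem is the following.

\begin{theorem}\label{local}
Assume \eqref{hyp}. Let $\Sigma$ be an embedded, locally area-minimizing free boundary disk with $J(\Sigma)=2\pi$. Suppose that

i) $\beta(\Sigma)>0$ and $\partial\Sigma$ is locally length-minimizing in $\partial M$; or

ii) $\beta(\Sigma)=0$.

\noindent Then a neighborhood of $\Sigma$ is isometric to $(D\times(-\epsilon,\epsilon),g_D+\rho^2dt^2)$ for a $(\kappa,h)$-model, with $\Sigma$ corresponding to $D\times\{0\}$.
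\end{theorem}

When $\delta\le0$ we have $\beta=h$, and this is the splitting in Theorem \ref{amb}. When $\delta>0$ the splitting is not a product, and case ii) can occur with strictly mean convex boundary. The length hypothesis in case i) cannot be omitted, even in Theorem \ref{amb}.

\begin{proposition}\label{example}
There is a solid torus with $\inf R^M=0$ and $\inf H^{\partial M}=1$ that contains an embedded free boundary disk $\Sigma$ of area $\cA$ and boundary length $2\pi$, such that no neighborhood of $\Sigma$ is a product.
\end{proposition}

Our global result reads as follows.

\begin{theorem}\label{global}
Assume \eqref{hyp}, and suppose that $M$ is compact and $\cF_M\ne\emptyset$. Then
\begin{equation}\label{glob}
\inf_{L\ge\cL}J(\cA,L)\le2\pi .
\end{equation}
If equality holds, the universal covering of $M$ is the cylinder of a $(\kappa,h)$-model with $\beta(D)\ge0$. Conversely, equality holds in $(D\times S^1,g_D+\rho^2dt^2)$ for every such model.
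\end{theorem}

The left side of \eqref{glob} is at least $\kappa\cA+h\cL$. The model with $\beta=0$ gives an optimal estimate for the area alone.

\begin{corollary}\label{area}
Assume \eqref{hyp} with $3h^2+4\kappa>0$. Let $\tau$ be the smallest positive root of $h\tau(9-\kappa\tau^2)=6(1-\kappa\tau^2)$. Then every immersed stable free boundary minimal disk in $M$ has area at most
\[
A_*=\frac{8\pi\tau^2}{3+\kappa\tau^2},
\]
and there is a $(\kappa,h)$-model of area $A_*$. If an embedded locally area-minimizing disk has area $A_*$, then $M$ is isometric to this model cylinder near it. If $M$ is compact and $\cF_M\ne\emptyset$, then $\cA\le A_*$, and in case of equality this cylinder is the universal covering of $M$.
\end{corollary}

For $h=0$ this is Ambrozio's bound $2\pi/\kappa$. For $\kappa=0$ it says that
\[
R^M\ge0,\quad H^{\partial M}\ge h>0\qquad\Longrightarrow\qquad|\Sigma|\le\frac{32\pi}{27h^2}.
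\]
The extremal is not the flat cylinder, whose slices have area $\pi/h^2$. It is the Schwarzschild metric
\[
\frac{ds^2}{1-2m/s}+16m^2\Big(1-\frac{2m}{s}\Big)d\theta^2+s^2dt^2,\qquad2m\le s\le3m,\quad m=\frac{2}{3\sqrt3\,h}.
\]
The equality cases of Theorem \ref{global} for $\kappa=0$ form an arc joining these two metrics, with $\cA=\pi y(2-y)^2/h^2$ and $\cL=2\pi y(2-y)/h$ for $\frac23\le y\le1$.

We add nothing to \eqref{old} when $3h^2+4\kappa<0$, or for surfaces other than disks. Note that \eqref{old} already forces $\Sigma$ to be a disk if $\kappa,h\ge0$ are not both zero.

Let us outline the proofs. Inequality \eqref{old} comes from the constant test function in the second variation. We use instead solutions of \eqref{ode}, composed with the distance to $\partial\Sigma$. Each model then gives a linear inequality between area and length, and \eqref{new} is the envelope of these inequalities. Radial test functions go back to Pogorelov \cite{P} and Colding and Minicozzi \cite{CM}, and Reiris \cite{R} used functions of the distance to boundary curves. The linear inequality with $\kappa=-3$ and $\mu=0$ follows from the monotonicity formula in \cite[Section 2]{BH}. The new ingredients are the parameter $\mu$, which brings in the area, the explicit envelope, and the analysis of equality. For the splitting we follow the foliation scheme of \cite{MM} and \cite{A}, now with a non-constant Jacobi field and a different test function on each leaf.

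\section{Infinitesimal rigidity}

For a Riemannian disk $\Sigma$ with Gaussian curvature $K$ and boundary geodesic curvature $k$, and for $\eta\in\R$, define on Lipschitz functions
\[
S_\eta(u)=\int_\Sigma|\nabla u|^2+(K-\kappa)u^2+\int_{\partial\Sigma}(k-\eta)u^2 .
\]
Suppose that $\Sigma$ is immersed in $M$ with free boundary. It is two-sided because it is simply connected. Let $N$, $B$ and $H$ be its unit normal, second fundamental form and mean curvature. Let $X$ be the outward unit normal of $\partial M$, and put $q=g(\nabla_NX,N)$. The index form is
\[
Q(u)=\int_\Sigma|\nabla u|^2-(Ric(N,N)+|B|^2)u^2-\int_{\partial\Sigma}q\,u^2,
\]
and stability means $Q\ge0$. The Gauss equation and the identity $H^{\partial M}=k+q$ give
\begin{equation}\label{QS}
S_h(u)-Q(u)=\frac12\int_\Sigma(R^M-2\kappa+H^2+|B|^2)u^2+\int_{\partial\Sigma}(H^{\partial M}-h)u^2\ge0 .
\end{equation}

Let $d$ be the intrinsic distance to $\partial\Sigma$, and put $r_0=\max d$ and $r=r_0-d$. We use the theory of parallel curves of Fiala \cite{F} and Hartman \cite{H}, in the form given in \cite[Chapter 4]{SST} and summarized in \cite[Section 2]{BH}. It provides a function $\ell\ge0$ on $(0,r_0)$ with these properties. First, $\ell(0+)=|\partial\Sigma|$, and $\ell(s)-Cs$ is nonincreasing for some constant $C$. Second, for almost every $s$ the set $\Omega_s=\{d>s\}$ has piecewise smooth boundary of length $\ell(s)$, and $-\ell'(s)$ is at least the total geodesic curvature of $\partial\Omega_s$, exterior angles included.

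Since $\Sigma\setminus\Omega_s$ is connected, the components of $\Omega_s$ are disks. The Gauss--Bonnet theorem thus gives $\ell'(s)\le-2\pi+\int_{\Omega_s}K$ almost everywhere. The singular part of the measure $d\ell$ is nonpositive, so
\begin{equation}\label{FH}
d\ell\le\Big(-2\pi+\int_{\Omega_s}K\Big)ds\qquad\text{on }(0,r_0).
\end{equation}

\begin{lemma}\label{radial}
Let $f\ge0$ be a nondecreasing $C^{1,1}$ function on $[0,r_0]$. Then
\[
S_\eta(f(r))\le2\pi f(0)^2-(\eta f^2-2ff')(r_0)\,|\partial\Sigma|-\int_\Sigma\big(2ff''+(f')^2+\kappa f^2\big)(r).
\]
\end{lemma}

\begin{proof}
Put $w=f^2$, so that $w'\ge0$ and $w(r)=w(r_0)-\int_0^dw'(r_0-s)\,ds$. We apply in turn the Gauss--Bonnet and Fubini theorems, inequality \eqref{FH}, and integration by parts:
\begin{align*}
\int_\Sigma Kw(r)+\int_{\partial\Sigma}k\,w(r_0)
&=2\pi w(r_0)-\int_0^{r_0}w'(r_0-s)\Big(\int_{\Omega_s}K\Big)ds\\
&\le2\pi w(0)-\int_{(0,r_0)}w'(r_0-s)\,d\ell(s)\\
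&\le2\pi w(0)+w'(r_0)|\partial\Sigma|-\int_0^{r_0}w''(r_0-s)\ell(s)\,ds .
\end{align*}
In the last step we discarded the term $-w'(0)\ell(r_0-)\le0$. By the coarea formula, the last integral equals $\int_\Sigma w''(r)$. The lemma follows because $|\nabla r|=1$ almost everywhere and $w''=2ff''+2(f')^2$.
\end{proof}

To a $(\kappa,\eta)$-model we attach the number $a=\eta\rho(b)^2-2\rho(b)\rho'(b)$, with $a=\eta$ in the product case. By Lemma \ref{models} in the Appendix, or by Gauss--Bonnet in the product case,
\begin{equation}\label{lin0}
\mu|D|+a|\partial D|=2\pi .
\end{equation}

\begin{proposition}\label{linear}
Let $(D,\rho,\mu)$ be a $(\kappa,\eta)$-model with $3\eta^2+4\kappa\ge0$. On every Riemannian disk $\Sigma$ there is a Lipschitz function $u\ge1$ such that
\begin{equation}\label{lin}
S_\eta(u)\le2\pi-\mu|\Sigma|-a|\partial\Sigma| .
\end{equation}
Suppose moreover that $S_\eta\ge0$ and $\mu|\Sigma|+a|\partial\Sigma|=2\pi$. In the warped case, $\Sigma$ is then isometric to $D$ and $u=\rho$. In the product case, $K=\kappa$, $k=\eta$ and $u=1$.
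\end{proposition}

\begin{proof}
In the product case take $u=1$. Then \eqref{lin} is an identity. Under the additional hypotheses $u$ minimizes $S_\eta$, and the Euler--Lagrange equations say that $K=\kappa$ and $k=\eta$.

In the warped case let $f(s)=\rho(\min\{s,\bar r\})$ and $u=f(r)$. The function $f$ is nondecreasing and of class $C^{1,1}$. It satisfies $2ff''+(f')^2+\kappa f^2\ge\mu$ almost everywhere. Indeed, equality holds before $\bar r$, and after $\bar r$ the left side equals $\mu-2\rho(\bar r)\rho''(\bar r)\ge\mu$. By Lemma \ref{minimum}, we have $(\eta f^2-2ff')(r_0)\ge a$, with equality only if $r_0=b$. Hence Lemma \ref{radial} gives \eqref{lin}.

Under the additional hypotheses, it follows that $r_0=b$ and $S_\eta(u)=0$. So $u=\rho(r)$ minimizes $S_\eta$. By elliptic regularity it is a smooth solution of
\begin{equation}\label{EL}
\Delta u=(K-\kappa)u\ \text{ in }\Sigma,\qquad\partial_\nu u+(k-\eta)u=0\ \text{ on }\partial\Sigma,
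\end{equation}
where $\nu$ is the outward conormal. Since $\rho'>0$ on $(0,b]$, the function $r=\rho^{-1}(u)$ is smooth on $\{r>0\}$. Its gradient flow identifies this set with $(0,b]\times\partial\Sigma$. The metric takes the form $dr^2+j(r,x)^2dx^2$, where $x$ is arc length on $\partial\Sigma$ and $j(b,x)=1$. As $K=-j_{rr}/j$ and $k=j_r(b,\cdot)$, the equations \eqref{EL} become
\[
\rho j_{rr}+\rho'j_r+(\rho''+\kappa\rho)j=0,\qquad j_r(b,x)=\frac{\rho''(b)}{\rho'(b)} .
\]
Differentiating \eqref{ode} shows that $\rho'$ solves this linear equation. Therefore $j=\rho'(r)/\rho'(b)$.

The lengths of the level circles of $r$ thus tend to zero as $r\to0$. Every point of $\{r=0\}$ lies within distance $s$ of the circle $\{r=s\}$. Hence $\{r=0\}$ is a single point, and $r$ is the distance to it. So the metric of $\Sigma$ is $dr^2+c^2\rho'(r)^2d\theta^2$ in geodesic polar coordinates, for some $c>0$. Smoothness at the center forces $c=1/\rho''(0)=2/(\mu-\kappa)$.
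\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
By \eqref{QS}, we have $S_h\ge0$. If $\delta\le0$, then $2\pi-J(\Sigma)=S_h(1)\ge0$, and equality gives $K=\kappa$ and $k=h$ as above.

Assume now that $\delta>0$ and $J(\Sigma)\ge2\pi$. We shall prove that $\Sigma$ is the disk of a warped $(\kappa,h)$-model and that $J(\Sigma)=2\pi$.

We first claim that $P=L^2+\kappa A^2/3$ is positive. This is clear if $\kappa\ge0$. If $\kappa=-3\omega^2$ with $\omega>0$, then $h\ge2\omega$ by \eqref{hyp}. The function $f(s)=\omega^{-1}\sinh\omega s$ satisfies $2ff''+(f')^2+\kappa f^2=1$, so Lemma \ref{radial} gives
\[
A\le(2ff'-2\omega f^2)(r_0)\,L=\frac{1-\exp(-2\omega r_0)}{\omega}\,L<\frac L\omega .
\]
This proves the claim.

By Lemma \ref{models}, there is a warped $(\kappa,\eta_1)$-model with area $A$ and boundary length $L$, and $J(\Sigma)=2\pi+(h-\eta_1)L$. Thus $\eta_1\le h$. We next find $\lambda\in(0,1]$ and a warped $(\kappa,\eta)$-model with area $\lambda A$ and boundary length $\lambda L$ such that
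\[
\eta\le h\qquad\text{and}\qquad3\eta^2+4\kappa\ge0 .
\]
If $\kappa\ge0$, or if $\kappa=-3\omega^2<0$ and $\eta_1\ge2\omega$, take $\lambda=1$. In the remaining case, the number
\[
y_\lambda=\frac{\lambda P}{2A(2\pi+\lambda\omega^2A)}
\]
increases from $0$ to $y_1<1$ as $\lambda$ runs over $(0,1]$. By Lemma \ref{models}, the pair $(\lambda A,\lambda L)$ is realized by a warped $(\kappa,\eta_\lambda)$-model, with
\[
\eta_\lambda=\frac LA+\omega^2\frac AL-\frac{y_\lambda P}{2AL}.
\]
Since $L\ne\omega A$, the limit of $\eta_\lambda$ as $\lambda\to0$ is larger than $2\omega$. Since $\eta_1<2\omega$, we can choose $\lambda$ with $\eta_\lambda=2\omega\le h$.

Apply Proposition \ref{linear} to this model. By \eqref{lin0}, we have $\mu A+aL=2\pi/\lambda$. As $u\ge1$ and $S_h\ge0$,
\[
0\le(h-\eta)L\le S_\eta(u)\le2\pi-\frac{2\pi}{\lambda}\le0 .
\]
Hence $\lambda=1$ and $\eta=h$, so that $J(\Sigma)=2\pi$. The second part of Proposition \ref{linear} shows that $\Sigma$ is isometric to $D$.

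In both equality cases we have $0\le Q(\rho)\le S_h(\rho)=0$. Then \eqref{QS} gives $B=0$ and $R^M=2\kappa$ on $\Sigma$, and $H^{\partial M}=h$ on $\partial\Sigma$.

Finally, $J(D)=2\pi$ for warped $(\kappa,h)$-models by Lemma \ref{models}. For product models, $J(D)\ge2\pi$ by Gauss--Bonnet, and \eqref{new} applied to a slice gives the reverse inequality.
\end{proof}

We record that, for a $(\kappa,h)$-model, the numbers $a$ and $\beta(D)$ have the same sign. For warped models this is \eqref{aeq} below. For product models $\delta\le0$, and both numbers equal $h$.

\section{Construction of the foliation}

The next proposition adapts \cite[Proposition 10]{A} to a non-constant Jacobi field. We write $\mathcal J=\Delta+Ric(N,N)+|B|^2$, and the subscript $t$ refers to the surface $\Sigma_t$.

\begin{proposition}\label{foliation}
Let $\Sigma$ be an embedded stable free boundary minimal disk, and suppose that $Q(\rho)=0$ for some smooth $\rho>0$. Then a neighborhood of $\Sigma$ has a smooth foliation by free boundary disks $\Sigma_t$, $|t|<\epsilon$, of constant mean curvature $H(t)$, with $\Sigma_0=\Sigma$. The lapse function $\psi_t$ is positive, and every Lipschitz function $u$ on $\Sigma_t$ satisfies
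\begin{equation}\label{ground}
Q_t(u)=\int_{\Sigma_t}\psi_t^2\,|\nabla(u/\psi_t)|^2+H'(t)\int_{\Sigma_t}\frac{u^2}{\psi_t}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\rho$ is a first eigenfunction of $Q$. It therefore spans the space of solutions of $\mathcal Jv=0$, $\partial_\nu v=qv$.

Extend $N$ to a vector field on $M$ that is tangent to $\partial M$, and let $\phi$ be its flow. For small $v\in C^{2,\alpha}(\Sigma)$, let $H[v]$ and $N[v]$ be the mean curvature and unit normal of the surface $\{\phi(x,v(x)):x\in\Sigma\}$. For $t,c\in\R$ and $v$ with $\int_\Sigma v\rho=0$, put
\[
\Phi(t,v,c)=\big(H[t\rho+v]-c,\ g(N[t\rho+v],X)\big)\in C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma).
\]
By the variation formulae in \cite[Appendix]{A}, the derivative of $\Phi$ in $(v,c)$ at the origin is
\[
(v,c)\mapsto(-\mathcal Jv-c,\ -\partial_\nu v+qv).
\]
The Robin problem is self-adjoint, its kernel is $\R\rho$, and $\int_\Sigma\rho\ne0$. By the Fredholm alternative, this derivative is an isomorphism.

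The implicit function theorem gives a curve $(v(t),H(t))$ through the origin with $\Phi(t,v(t),H(t))=0$. The resulting family of surfaces is smooth by elliptic regularity. Since $\partial_t\Phi=0$ at the origin, we have $v'(0)=0$. Hence $\psi_0=\rho>0$, and the surfaces form a foliation for small $t$.

Differentiating the mean curvature and the contact angle gives $-\mathcal J_t\psi_t=H'(t)$ and $\partial_\nu\psi_t=q_t\psi_t$. Multiply the first equation by $u^2/\psi_t$ and integrate by parts to obtain \eqref{ground}.
\end{proof}

\section{Local rigidity}

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{ineq} and its proof, $\Sigma$ is the disk of a $(\kappa,h)$-model $(D,\rho,\mu)$, and $Q(\rho)=0$. Take the foliation of Proposition \ref{foliation} and set $E(t)=|\Sigma_t|-|\Sigma|$. For small $t$ we have $E(t)\ge0$. Since $a$ has the sign of $\beta(\Sigma)$, either hypothesis gives $a(|\partial\Sigma_t|-|\partial\Sigma|)\ge0$.

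Let $u_t\ge1$ be the function on $\Sigma_t$ given by Proposition \ref{linear} for this fixed model. Combining \eqref{ground}, \eqref{QS}, \eqref{lin} and \eqref{lin0}, we get
\begin{equation}\label{chain}
H'(t)\int_{\Sigma_t}\frac{u_t^2}{\psi_t}\le Q_t(u_t)\le S_h(u_t)\le2\pi-\mu|\Sigma_t|-a|\partial\Sigma_t|\le-\mu E(t).
\end{equation}
No regularity of $u_t$ in $t$ is needed. The integral on the left is bounded below by a positive constant, so $H'(t)\le CE(t)$ for some $C>0$. Moreover,
\[
E'(t)=H(t)\int_{\Sigma_t}\psi_t,\qquad E(0)=H(0)=0 .
\]
Integrating twice from $0$, in either direction, gives
\[
E(t)\le C'\epsilon^2\max_{[-\epsilon,\epsilon]}E\qquad\text{for }|t|\le\epsilon,
\]
with $C'$ independent of the small number $\epsilon$. Hence $E\equiv0$ near $0$, and then $H\equiv0$ there.

Now \eqref{ground} shows that $Q_t\ge0$, and so $S_h\ge0$ on $\Sigma_t$. Every term in \eqref{chain} vanishes. By \eqref{QS}, each leaf is totally geodesic. By \eqref{ground}, $\psi_t$ is a constant multiple of $u_t$. By Proposition \ref{linear}, $u_t=1$ in the product case, while in the warped case $u_t=\rho(b-d_t)$, where $d_t$ is the distance to the boundary in $\Sigma_t$.

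The vector field $\psi_tN_t$ is tangent to $\partial M$, and its flow carries leaves to leaves. In the coordinates given by this flow, $g=g_t+\psi_t^2dt^2$ on $\Sigma\times(-\epsilon,\epsilon)$, and $\partial_tg_t=2\psi_tB_t=0$. Thus $g_t=g_D$, the function $d_t$ is independent of $t$, and $\psi_t=c(t)\rho$ for a smooth positive function $c$. A change of the variable $t$ makes $c\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
On the closed unit disk in $\R^2$, let $z=|x|^2/2$ and let $\theta$ be the polar angle. For $t\in\R/2\pi\mathbb Z$ and small $\epsilon>0$, put
\[
\xi=\epsilon\sin^2t,\qquad F=2z-\xi z^2,\qquad\psi=1+\tfrac25\xi z,
\]
and consider
\[
g=\frac{dz^2}{F}+F\,d\theta^2+\psi^2dt^2 .
\]
Since $F=|x|^2(1-\xi|x|^2/4)$, this metric is smooth across the axis.

The slices meet the boundary orthogonally, and their area form is $dz\wedge d\theta$. This form is closed and has comass one. Hence the slices are minimal, of area $\pi$, and every disk in $\cF_M$ has area at least $\pi$.

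On a slice we have $K=-F_{zz}/2=\xi$ and $\Delta\psi=(F\psi_z)_z=\frac45\xi(1-\xi z)$. Also $|B|^2=F_t^2/(2\psi^2F^2)=O(\epsilon\xi)$, because $(\xi')^2\le4\epsilon\xi$. Therefore
\begin{align*}
R^M&=2K-\frac{2\Delta\psi}{\psi}-|B|^2=\frac25\,\xi+O(\epsilon\xi),\\
H^{\partial M}&=\Big(\frac{F_z}{2\sqrt F}+\frac{\sqrt F\,\psi_z}{\psi}\Big)\Big|_{z=1/2}=1-\frac38\,\xi+\frac25\,\xi+O(\xi^2).
\end{align*}
For small $\epsilon$ we get $R^M\ge0$ and $H^{\partial M}\ge1$, with equality exactly where $\sin t=0$. The slice $t=0$ is a flat unit disk. A product neighborhood of it would be flat, whereas $R^M>0$ for small $t\ne0$.
\end{proof}

\section{Global rigidity}

In this section $M$ is compact and $\cF_M\ne\emptyset$, except where stated otherwise. We use the following theorem of Meeks and Yau \cite{MY}, in the form stated in \cite[Theorem 12]{A}.

\begin{theorem}[Meeks and Yau]\label{MY}
If $\partial M$ is mean convex, then some disk in $\cF_M$ has area $\cA$, and every such disk is a properly embedded free boundary minimal disk.
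\end{theorem}

\begin{proposition}\label{cover}
Assume \eqref{hyp}. Let $\Sigma_0\in\cF_M$ have area $\cA$ and satisfy $J(\Sigma_0)=2\pi$. Suppose that $\beta(\Sigma_0)=0$, or that $\beta(\Sigma_0)>0$ and $|\partial\Sigma_0|=\cL$. Then the universal covering of $M$ is a $(\kappa,h)$-model cylinder with disk isometric to $\Sigma_0$.
\end{proposition}

\begin{proof}
By Theorem \ref{MY}, Theorem \ref{local} applies to every disk in $\cF_M$ with the same area and boundary length as $\Sigma_0$. In particular, there is a local isometry
\[
\Psi:(D\times I,\ g_D+\rho^2dt^2)\to M,
\]
where $I\ni0$ is an open interval, $\Psi^{-1}(\partial M)=\partial D\times I$, and $\Psi(\cdot,0)$ parametrizes $\Sigma_0$. Extensions of $\Psi$ are unique, so we may take $I$ maximal.

Suppose that $T=\sup I<\infty$. The maps $\Psi_t=\Psi(\cdot,t)$ are totally geodesic isometric immersions, and they depend on $t$ in a Lipschitz way. Their derivatives of all orders are uniformly bounded, so they converge smoothly as $t\to T$. The limit is an isometric immersion of $D$ that belongs to $\cF_M$. By Theorem \ref{local}, its image has a neighborhood $U=D\times(-\epsilon,\epsilon)$ with metric $g_D+\rho^2ds^2$.

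For $t$ close to $T$, the free boundary minimal disk $\Psi_t(D)$ lies in $U$. The Killing field $\partial_s=\rho^2\nabla s$ is tangent to $\partial M$. So on this disk $s$ solves $\operatorname{div}(\rho^2\nabla s)=0$ with zero Neumann data, and $s$ is constant there. Thus $\Psi$ carries slices to slices for $t$ near $T$. Being a local isometry, it has the form $(x,t)\mapsto(\varphi(x),\pm(t-T))$, with $\varphi$ an isometry of $D$. This formula extends $\Psi$ beyond $T$, a contradiction.

The same argument applies to $\inf I$, so $I=\R$. The cylinder is complete and simply connected, and $\Psi$ is a local isometry that preserves boundary and interior. Hence $\Psi$ is the universal covering map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\Sigma_0$ be given by Theorem \ref{MY}, and let $L_0=|\partial\Sigma_0|\ge\cL$. Theorem \ref{ineq} gives $J(\cA,L_0)\le2\pi$, which proves \eqref{glob}. If equality holds in \eqref{glob}, then $J(\cA,L_0)=2\pi$, and $L_0$ minimizes the $C^1$ function $J(\cA,\cdot)$ on $[\cL,\infty)$. So $\beta(\Sigma_0)\ge0$, and $\beta(\Sigma_0)=0$ unless $L_0=\cL$. Proposition \ref{cover} applies.

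Conversely, let $M=D\times S^1$ for a model with $\beta(D)\ge0$, and write $A=|D|$ and $L=|\partial D|$. The projection to $D$ does not increase distances, and it has non-zero degree on every disk in $\cF_M$. Hence $\cA=A$ and $\cL=L$. As $J(A,L)=2\pi$ and $\beta(D)\ge0$, it suffices to show that $J(A,\cdot)$ is convex on $[L,\infty)$.

The second derivative of this function is $(2L^2-\delta)/(A^2e)$ where $\delta>0$, and is zero where $\delta<0$. Since $2L^2-\delta$ increases with $L$, we need only check that $\delta\le2L^2$ for a warped model. Let $y$ be as in Lemma \ref{models}, and put $w=\kappa A^2/(3L^2)>-1$. By \eqref{eta} and \eqref{aeq}, the condition $\beta\ge0$ reads
\[
1-w-\tfrac12y(1+w)\ge2(1-y),
\]
that is, $(1+w)/y\le(3-w)/2$. Then \eqref{y} gives $\delta/L^2=(1-y)(1+w)/y<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
We first exhibit a $(\kappa,h)$-model of area $A_*$ with $a=0$. If $h=0$, take the hemisphere of curvature $\kappa$.

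Let $h>0$. The function $h\tau(9-\kappa\tau^2)-6(1-\kappa\tau^2)$ is negative at $\tau=0$. It is positive at $\kappa\tau^2=1$ if $\kappa>0$, at $\kappa\tau^2=-3$ if $\kappa<0$, and for large $\tau$ if $\kappa=0$. So the root $\tau$ exists, the number $w=\kappa\tau^2/3$ lies in $(-1,\frac13)$, and $h\tau=2(1-3w)/(3-w)$. For $A=A_*$ and $L=A_*/\tau$ one finds
\[
e=\frac{2\pi(3-w)}{3(1+w)},\qquad y=\frac{L^2+\kappa A^2/3}{2Ae}=\frac{2(1+w)}{3-w}\in(0,1).
\]
Lemma \ref{models} gives a warped model with this area and length. By \eqref{eta}, it has $\eta\tau=1-w-\frac12y(1+w)=h\tau$. Since $2(1-y)=h\tau$, formula \eqref{aeq} gives $a=0$.

By \eqref{lin0}, this model has $\mu=2\pi/A_*$. For a stable disk in $M$, which need not be compact here, \eqref{QS} and \eqref{lin} give $0\le2\pi-\mu|\Sigma|$. Thus $|\Sigma|\le A_*$. If equality holds, Proposition \ref{linear} shows that $\Sigma$ is the model disk, so $J(\Sigma)=2\pi$ and $\beta(\Sigma)=0$. The remaining assertions follow from Theorem \ref{local}, Theorem \ref{MY} and Proposition \ref{cover}.
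\end{proof}

\section*{Appendix}

Here we verify the properties of the warped models. Let $\rho$ solve \eqref{ode}, and put $\sigma=\mu-\kappa>0$. The function $\rho$ is even and analytic, and $\rho''(0)=\sigma/2$. Hence $g_D$ is smooth at $r=0$. Integrating and differentiating \eqref{ode} gives
\begin{gather}
(\rho')^2=\frac{\rho-1}{\rho}\Big(\sigma-\frac\kappa3(\rho-1)(\rho+2)\Big),\qquad
\rho''=\frac{\sigma}{2\rho^2}-\frac{\kappa(\rho^3-1)}{3\rho^2},\label{first}\\
\rho\rho'''+2\rho'\rho''+\kappa\rho\rho'=0.\label{third}
\end{gather}
If $\kappa\le0$, then $\bar r=\infty$ and $\rho$ is unbounded. If $\kappa>0$, then $\bar r<\infty$ and $\rho''(\bar r)<0$.

The scalar curvature of the model cylinder is $2K-2\Delta\rho/\rho=-2\rho'''/\rho'-4\rho''/\rho$, which equals $2\kappa$ by \eqref{third}. The level set of $r$ has mean curvature
\[
\eta(r)=\frac{\rho'}{\rho}+\frac{\rho''}{\rho'} .
\]
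The slices are area-minimizing because the projection to $D$ does not increase distances.

\begin{lemma}\label{models}
Consider a warped $(\kappa,\eta)$-model with area $A$ and boundary length $L$. Put $y=1/\rho(b)\in(0,1)$ and $P=L^2+\kappa A^2/3$. Then $e>0$, $\mu A+aL=2\pi$, and
\begin{gather}
P=2Aey,\qquad\delta=2Ae(1-y),\label{y}\\
\eta L=2\pi-\kappa A-\frac{\delta^2}{4A^2e}=\frac{L^2}{A}-\frac{\kappa A}{3}-\frac{yP}{2A},\label{eta}\\
\frac{a}{\rho(b)^2}=\eta-2(1-y)\frac LA=\eta-\frac{\delta L}{A^2e}.\label{aeq}
\end{gather}
Conversely, every pair $A,L>0$ with $P>0$ and $\delta>0$ (equivalently, with $e>0$ and $0<P<2Ae$) is realized by exactly one warped model.
\end{lemma}

\begin{proof}
We have
\[
A=\frac{4\pi}{\sigma}(\rho(b)-1),\qquad L=\frac{4\pi}{\sigma}\rho'(b).
\]
The first equation in \eqref{first} becomes $L^2=4\pi Ay-\frac13\kappa A^2(1+2y)$, which is $P=2Aey$. The formula for $\delta$ follows from the identity $P+\delta=2Ae$. The inequality $e>0$ is obvious if $\kappa\le0$, and follows from $P>0$ if $\kappa>0$.

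Next, $\rho'(b)/\rho(b)=(1-y)L/A$, which gives \eqref{aeq}. Together with the second equation in \eqref{first}, it also gives
\begin{align*}
\eta L&=(1-y)\frac{L^2}{A}+2\pi y^2-\frac{\kappa A}{3}(1+y+y^2)\\
&=2\pi-\kappa A-e(1-y)^2 .
\end{align*}
Both expressions in \eqref{eta} now follow from \eqref{y}.

By \eqref{ode} and \eqref{third}, the function $\rho^2\rho''-\rho(\rho')^2+\mu(\rho-1)$ has zero derivative, so it equals $\sigma/2$. Evaluating at $b$ and multiplying by $4\pi/\sigma$ gives $aL+\mu A=2\pi$.

For the converse, we are forced to take $y=P/(2Ae)\in(0,1)$ and $\sigma=4\pi(y^{-1}-1)/A$. At $\rho=1/y$, the right side of the first equation in \eqref{first} then equals $(\sigma L/4\pi)^2>0$. Its second factor is monotone for $\rho\ge1$, and hence positive on $[1,1/y]$. So $\rho(b)=1/y$ for a unique $b<\bar r$, and this model has area $A$ and boundary length $L$.
\end{proof}

\begin{lemma}\label{minimum}
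Let $0<b<\bar r$ and $c=\eta(b)$, and suppose that $3c^2+4\kappa\ge0$. Put $f(s)=\rho(\min\{s,\bar r\})$. Then $b$ is the unique minimum point of $cf^2-2ff'$ on $(0,\infty)$. Moreover, if $h\ge0$ and $3h^2+4\kappa>0$, the equation $\eta(b)=h$ has exactly one solution in $(0,\bar r)$.
\end{lemma}

\begin{proof}
Put $p_1=\rho'/\rho$ and $p_2=\rho''/\rho'$. By \eqref{third},
\begin{equation}\label{riccati}
\eta'=-\kappa-(p_1^2+p_1p_2+p_2^2)\le-\kappa-\tfrac34\eta^2 .
\end{equation}
Hence $(\eta-c)'\le-\frac34(\eta+c)(\eta-c)$. It follows that $(\eta-c)\exp\big(\frac34\int_b^r(\eta+c)\big)$ is nonincreasing. So $\eta\ge c$ before $b$, and $\eta\le c$ after $b$. The zeros of $\eta-c$ are isolated, because $\eta$ is analytic and tends to $+\infty$ as $r\to0$. On $(0,\bar r)$ we have
\[
(cf^2-2ff')'=2\rho\rho'(c-\eta),
\]
and $cf^2-2ff'$ is constant after $\bar r$. This proves the first assertion.

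For the second, \eqref{riccati} gives $\eta'\le-\kappa-\frac34h^2<0$ wherever $\eta\ge h$. So there is at most one solution, and there is one if $\bar r=\infty$. If $\bar r<\infty$, then $\eta\to-\infty$ as $r\to\bar r$, and again there is a solution.
\end{proof}

\end{document}
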